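\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{im}}
\newcommand{\bu}{\mathbin{\bullet}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Coupled KdV Equations of Hirota--Satsuma Type\\
with Any Number of Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Painlev\'e test is applied to $N$ coupled Korteweg--de Vries equations
with an arbitrary invertible dispersion matrix, for all $N$. The resonances
of a generic branch with a double pole are shown never to exceed $8$. The
non-triangular systems having such a branch with a fixed leading coefficient
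are the KdV equation and three infinite series, for which Lax pairs are
given. Those having such a branch with no simple-pole term are the KdV
systems of simple Jordan algebras.
\end{abstract}

\section{Introduction}

Continuing the work of Karasu \cite{Kar}, Sakovich \cite{Sak,Add} found nine
systems of two coupled KdV equations that pass the Painlev\'e test. Only
three of them contain no closed scalar equation: the Hirota--Satsuma system
and his systems (iv) and (v). Two-component systems have since been
classified in much greater generality by the symmetry approach \cite{MNW}.
For more components, the classifications known to us prescribe the
dispersion matrix \cite{Svi}, the form of a recursion operator \cite{GK}, or
invariance under an orthogonal group \cite{SW,TW}. Here we extend the
non-triangular part of Sakovich's list to any number of components, without
such assumptions.

The systems to be considered are
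\begin{equation}
MU_t=U_{xxx}+UU_x,\qquad U\in V=\CC^N,\qquad \det M\neq0, \label{sys}
\end{equation}
where $M$ is a constant matrix and juxtaposition is an arbitrary bilinear
product on $V$, not assumed commutative or associative. For $N=2$ this is
the class of \cite{Kar,Sak}. Two systems are \emph{equivalent} if they are
related by a complex linear change of $U$ and a rescaling of $t$. By an
\emph{ideal} we mean a subspace $I$ with $MI\subset I$ and
$IV+VI\subset I$, so that $U$ modulo $I$ satisfies a closed system. The
system is \emph{non-triangular} if its only ideals are $0$ and $V$.

We use the Weiss--Tabor--Carnevale expansions \cite{WTC} in Kruskal's form,
\begin{equation}
U=\sum_{s\geq-2}U_s(t)\phi^s,\qquad \phi=x-q(t),\qquad U_{-2}\neq0.
\label{exp}
\end{equation}
An arbitrary function in $U_s$ corresponds to a resonance $r=s+2$. A family
of solutions (\ref{exp}) with the full number $3N$ of arbitrary functions is
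called a \emph{generic branch}; see Section \ref{branches} for the precise
definition.

All the systems that we obtain can be written as
\begin{equation}
U_t=H_{xxx}+2U\circ H_x+U_x\circ H,\qquad H=AU, \label{jor}
\end{equation}
where $\circ$ is a Jordan product and $A=M^{-1}$. Let $\ip{\cdot}{\cdot}$ be
the standard bilinear form on $\CC^n$, and let $\JJ_n=\CC\oplus\CC^n$ be the
Jordan algebra with
$(w,v)\circ(\bar w,\bar v)=(w\bar w+\ip{v}{\bar v},\,w\bar v+\bar wv)$.
In the algebra $\CC\oplus\JJ_n$, with $U=(u,w,v)$ and $H=(\xi,\eta,v)$, the
system (\ref{jor}) reads
\begin{align}
u_t&=\xi_{xxx}+2u\xi_x+u_x\xi, \label{u}\\
w_t&=\eta_{xxx}+2w\eta_x+w_x\eta+3\ip{v}{v_x}, \label{w}\\
v_t&=v_{xxx}+(2w+\eta)v_x+(w+2\eta)_xv. \label{v}
\end{align}
The list is as follows:
\begin{align}
&U_t=U_{xxx}+3U\circ U_x\quad\text{in a simple Jordan algebra};\tag{I}\\
&\text{(\ref{w}), (\ref{v}) with }\ \eta=-\tfrac12w,\quad n\geq1;\tag{II}\\
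&\text{(\ref{u})--(\ref{v}) with }\ \xi=\tfrac15(6w-u),\quad
 \eta=\tfrac1{10}(3u-8w),\quad n\geq0;\tag{III}\\
&\text{(\ref{u})--(\ref{v}) with }\ \xi=6w-2u,\quad
 \eta=4w-\tfrac32u,\quad n\geq0.\tag{IV}
\end{align}

\begin{theorem}\label{T1}
The resonances of a generic branch of any system \textup{(\ref{sys})}
consist of $-1,4,6$ and $N-1$ triples, each of which is one of
\[
(2,3,4),\quad(1,2,6),\quad(1,3,5),\quad(0,4,5),\quad(0,2,7),\quad(0,1,8).
\]
\end{theorem}

\begin{theorem}\label{T2}
A system \textup{(\ref{sys})} is non-triangular and has a generic branch
\begin{itemize}
\item[\textup{(a)}] without the resonance $r=0$ if and only if it is
equivalent to the scalar KdV equation or to one of \textup{(II), (III), (IV)};
\item[\textup{(b)}] without the resonance $r=1$ if and only if it is
equivalent to a system \textup{(I)}.
\end{itemize}
\end{theorem}

\begin{corollary}
A non-triangular system \textup{(\ref{sys})} in conservation form, that is,
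with a commutative product, has a generic branch if and only if it is
equivalent to a system \textup{(I)}.
\end{corollary}

Case (a), in which $U_{-2}$ is fixed, is the behaviour of all three
non-triangular systems of \cite{Sak}. The theorems have two limitations.
They do not concern poles of order higher than two, and for branches having
both resonances $r=0$ and $r=1$ we prove only Theorem \ref{T1}. For $N=2$
the latter branches do not exist \cite{Sak}.

Section \ref{analysis} contains the proofs, and Section \ref{lax} the Lax
pairs. Earlier results and open problems are discussed in Section
\ref{conclusion}.

\section{Singularity analysis}\label{analysis}

\subsection{Generic branches}\label{branches}

Let a prime denote $d/dt$, and put $\tau=q'$ and $e=U_{-2}$. Substituting
(\ref{exp}) into (\ref{sys}) gives $ee=-12e$ and, for $s\geq-1$,
\begin{equation}
P(s)U_s+\sum_{\substack{i+j=s-2\\ i,j\geq-1}}j\,U_iU_j
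=M\bigl(U_{s-3}'-(s-2)\tau U_{s-2}\bigr), \label{rec}
\end{equation}
where
\[
P(s)=s(s-1)(s-2)+sL-2R,\qquad Ly=ey,\qquad Ry=ye.
\]
Note that $P(s)e=(s+3)(s-2)(s-4)e$. Put $K_s=\ker P(s)$. If
$U_{-1},\dots,U_4$ are denoted by $a,b,c,d,f,g$, the first relations are
$a\in K_{-1}$ and
\begin{align}
&P(0)b-aa=2\tau Me, \label{r0}\\
&P(1)c-ba=M(e'+\tau a), \label{r1}\\
&P(2)d+ac-ca=Ma', \label{r2}\\
&P(3)f+2ad+bc-da=M(b'-\tau c), \label{r3}\\
&P(4)g+3af+2bd+cc-fa=M(c'-2\tau d). \label{r4}
\end{align}

A \emph{generic branch} is given by a connected complex manifold $X$ of
nonzero solutions of $ee=-12e$, possibly a point, with two properties.
\begin{itemize}
\item For every $e\in X$, the root $s=-3$ of $\det P(s)$ is simple, the
other roots are integers $s\geq-2$, each root has multiplicity $\dim K_s$,
and $K_{-2}$ is the tangent space of $X$.
\item The compatibility conditions hold identically. That is, for all
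holomorphic germs $q(t)$ and $e(t)\in X$, each relation (\ref{rec}) is
solvable for $U_s$, whichever solutions of the preceding relations have been
chosen.
\end{itemize}
The roots are constant on $X$, so the spaces $K_s$ depend holomorphically on
$e$. Locally we choose complements to them and take the $K_s$-components of
the $U_s$, $s\geq-1$, as the arbitrary functions besides $q$ and $e$. Each
$U_s$ is then a polynomial in $\tau$, $e'$, these functions and their
derivatives, with coefficients holomorphic in $e$. The compatibility
conditions can therefore be split into homogeneous parts.

\begin{lemma}\label{L1}
Put $E_s=0$ for $s<-3$ and $E_s=\{y:P(s)y\in ME_{s-3}\}$ for $s\geq-3$. Then
$ME_{s-3}\subset\im P(s)$; in particular $MK_{s-3}\subset\im P(s)$. Each
residue class modulo $3$ contains exactly $N$ roots of $\det P$, counted
with multiplicity.
\end{lemma}

\begin{proof}
Linearize the branch at the solution $U=ex^{-2}$. The variation
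$\sum_{s\geq-3}Z_s(t)x^s$ satisfies $P(s)Z_s=MZ_{s-3}'$, and the
$K_s$-component of each $Z_s$ is arbitrary; $Z_{-3}$ comes from varying $q$.
By induction $Z_s$, and hence $Z_s'$, runs over all germs with values in
$E_s$. This gives the inclusion. As $M$ is invertible, it follows that
$\dim E_s=\dim E_{s-3}+\dim K_s$. So each class contains at most $N$ of the
$3N$ roots.
\end{proof}

\begin{lemma}\label{L2}
If $y\in K_i$, $z\in K_j$ and $i,j\geq-2$, then
$j\,yz+i\,zy\in\im P(i+j+2)$.
\end{lemma}

\begin{proof}
Taking $q=0$ and constant arbitrary functions, we get a two-parameter family
of formal solutions of $U_{xxx}+UU_x=0$ through $ex^{-2}$, whose first
derivatives in the parameters are $yx^i$ and $zx^j$. Its mixed second
derivative $\sum Z_sx^s$ satisfies
$\sum P(s)Z_sx^{s-3}+(j\,yz+i\,zy)x^{i+j-1}=0$.
\end{proof}

We refer to Lemma \ref{L2} as \emph{the rule} $(i,j)$.

\subsection{Positions of resonances}\label{positions}

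A bar will mark operators induced on $V/\CC e$. The roots of $\det P$ have
multiplicities $\dim K_s$ exactly when $P(s)^{-1}$ has only simple poles,
and this property passes to $\bar P$. Consider the polynomial
\[
F(\alpha,\beta)=\det(\beta+\alpha\bar L-2\bar R)
\]
of degree $N-1$, and the points $\Pi_s=(s,\,s(s-1)(s-2))$. The multiplicity
of the curve $F=0$ at $\Pi_s$ is at least $\dim\ker\bar P(s)$. It is at most
the order of the zero of $F(\Pi_s)=\det\bar P(s)$. So the multiplicity and
the order are equal. They are then equal for every factor of $F$, because
both are additive and the first never exceeds the second.

Let $F_1$ be an irreducible factor of degree $l$, with multiplicity $\mu_s$
at $\Pi_s$. It contains the monomial $\beta^l$, and its other monomials
contribute powers $s^k$ with $k\leq3l-2$ to $F_1(\Pi_s)$. Hence
\[
\sum_{s\geq-2}\mu_s=3l,\qquad\sum_{s\geq-2}s\mu_s=3l,\qquad
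\sum_{s\geq-2}(7-s)\mu_s=18l.
\]
Three distinct points $\Pi_s$ are collinear when their parameters add up to
$3$. There are seven such triples of integers $s\geq-2$:
\[
(-2,-1,6),\ (-2,0,5),\ (-2,1,4),\ (-2,2,3),\ (-1,0,4),\ (-1,1,3),\ (0,1,2).
\]
Suppose that $l\geq2$. By B\'ezout's theorem, the sum of the $\mu_s$ over
each triple is at most $l$. Adding these inequalities with the weights
$1,2,2,4,4,3,1$ gives
\[
9\mu_{-2}+8\mu_{-1}+7\mu_0+6\mu_1+5\mu_2+7\mu_3+6\mu_4+2\mu_5+\mu_6\leq17l.
\]
The left-hand side is at least $\sum(7-s)\mu_s=18l$, a contradiction.

Thus every irreducible factor is linear and contributes one of the seven
triples. All of them except $(-2,1,4)$ meet each residue class modulo $3$
once, and so does $(-3,2,4)$. By Lemma \ref{L1}, the triple $(-2,1,4)$ is
absent. Since $r=s+2$, Theorem \ref{T1} is proved.

If the product is commutative, then $P(2)=0$, so every triple contains $s=2$
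and none contains $s=-1$. The Corollary therefore follows from Theorem
\ref{T2}(b).

Below we use the following elementary fact. If several operators add up to
the identity and their ranks add up to the dimension of the space, then they
are the projectors of a direct sum decomposition.

\subsection{Branches without the resonance $r=0$}\label{caseA}

In Sections \ref{caseA} and \ref{caseB} the system is non-triangular.

\subsubsection{Preliminary relations}

Here $e$ is constant, and the possible triples of roots are $(0,1,2)$,
$(-1,0,4)$ and $(-1,1,3)$. Each omits exactly one of $-1,0,1$. So the ranks
of the three terms in
\[
\bar P(-1)-2\bar P(0)+\bar P(1)=-6
\]
add up to $N-1$. Hence $V/\CC e$ is the direct sum of three subspaces, on
which $(\bar L,\bar R)$ equals $(0,0)$, $(-6,0)$ and $(-3,-\frac32)$
respectively. By their dimensions, $K_2$ and $K_4$ are the full preimages of
the first two. We lift these two into $\ker R$ and the third into $K_{-1}$,
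which is possible because $Re\neq0$ and $P(-1)e\neq0$. Then
$V=\CC e\oplus O\oplus Y\oplus W$, where
\[
eO=Oe=0,\qquad ey=-6y,\quad ye=0,\qquad
ew=-3w-2\rho(w)e,\quad we=-\tfrac32w+\rho(w)e
\]
for $y\in Y$, $w\in W$ and some linear function $\rho$ on $W$. The operators
$P(s)$ act as follows, with $\rho=\rho(w)$:
\[
\begin{array}{c|cccccc}
s&-1&0&1&2&3&4\\ \hline
P(s)e&30e&24e&12e&0&-6e&0\\
P(s)y&0&0&-6y&-12y&-12y&0\\
P(s)w&0&3w-2\rho e&-4\rho e&-3w-6\rho e&-8\rho e&15w-10\rho e
\end{array}
\]

The subspace $I=\CC e\oplus Y\oplus W$ contains $eV$, $Ve$ and the images of
$P(0)$, $P(1)$, $P(2)$. It is $M$-invariant by Lemma \ref{L1}. Let
$a\in K_{-1}=Y\oplus W$. The rules $(-1,-1)$, $(0,-1)$ and $(-1,1)$ show
that $I$ contains $az+za$ for $z\in Y\oplus W$, contains $za$ for
$z\in O\oplus Y$, and contains $az-za$ for $z\in O\oplus W$. So $I$ is an
ideal, and $O=0$.

Write $z=\eps(z)e+\pi_Yz+\pi_Wz$ and put $\omega=\eps+\frac23\rho\pi_W$.
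Then
\[
K_1=\{3w+\rho(w)e\},\qquad K_3=\{3w-4\rho(w)e\},\qquad
\im P(4)=\ker\omega\cap\ker\pi_Y.
\]
Lemma \ref{L1} gives $Me\in\im P(0)$, $MK_{-1}\subset\im P(2)$,
$MY\subset\im P(3)$ and $MK_1\subset\im P(4)$. By the table, this means that
$MY=Y$ and
\begin{equation}
Me=me+p,\qquad Mw=Gw+2\rho(Gw)e,\qquad\rho G=\nu\rho,\qquad
\nu=-\tfrac18m-\tfrac1{12}\rho(p), \label{M}
\end{equation}
where $p\in W$ and $G$ is an invertible operator on $W$. The vector
$k=\frac23(p-\nu e)$ satisfies $P(0)k=2Me$. So $k\in E_0$ and $\pi_WMk=0$,
that is,
\begin{equation}
Gp=\nu p. \label{Gp}
\end{equation}

Now let $a,w\in W$. The rule $(-1,3)$ gives $\pi_Y(3aw-wa)=0$ and
$\omega(3aw-wa)=\frac{16}3\rho(a)\rho(w)$. Interchanging $a$ and $w$, we
find $\pi_Y(aw)=0$ and $\omega(aw)=\frac83\rho(a)\rho(w)$. With the notation
$a\bu w=\pi_W(aw)$, this is
\begin{equation}
aw=a\bu w+\bigl(\tfrac83\rho(a)\rho(w)-\tfrac23\rho(a\bu w)\bigr)e.
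\label{WW}
\end{equation}
For $y\in Y$, the same rule gives $\pi_Y(3yw-wy)=8\rho(w)y$. Together with
the rule $(-1,-1)$ it yields
\begin{equation}
\pi_Y(yw)=-\pi_Y(wy)=2\rho(w)y. \label{YW}
\end{equation}

If $a(t)\in W$, then $b=\tau k+\frac13a\bu a+\frac19\rho(a)^2e$ solves
(\ref{r0}). The $W$-component of (\ref{r1}), split by powers of $\tau$,
gives
\begin{align}
&p\bu a=-\tfrac32(G+2\nu)a, \label{pa}\\
&(a\bu a)\bu a=\rho(a)^2a. \label{cub}
\end{align}
For $\tau=0$ we may take $c$ cubic in $a$, and $d=-\frac13Ga'$ up to quartic
terms. With $w=a'$, the quadratic part of the $W$-component of (\ref{r3}) is
\begin{equation}
2a\bu Gw-(Gw)\bu a+G(a\bu w+w\bu a)+\tfrac23\rho(a)\rho(w)p=0. \label{quad}
\end{equation}

\subsubsection{Systems with $p=0$}

Rescale $t$ so that $m=1$; then $\nu=-\frac18$ and $k=e/12$. We get
$G=\frac14$ from (\ref{pa}), $\rho=0$ from (\ref{M}), and $WW=0$ from
(\ref{quad}) and (\ref{WW}). The rules $(-1,3)$ and $(-1,1)$ give
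$\eps(3yw-wy)=\eps(yw-wy)=0$. With (\ref{YW}), this shows that $W$ is an
ideal. So $W=0$ and $P(4)=0$.

Take $a=y\in Y$ constant and $b=\tau e/12$ up to terms quadratic in $y$. To
first order in $y$ we may take $c=-\frac\tau6(M-\frac12)y$, and to order
zero $d=0$ and $f=-\tau'e/72$. The terms of (\ref{r4}) linear in $y$ give
$M(M-\frac12)y=\frac12y$. Hence $Y=Y_+\oplus Y_-$, with $M=1$ on $Y_+$ and
$M=-\frac12$ on $Y_-$.

Next take $\tau=0$, $a=y$ constant, and $b=z(t)\in Y$ up to terms quadratic
in $y$. To lowest order $c=P(1)^{-1}(zy)$ and $f=-Mz'/12$, while $d$ has no
linear terms. The terms of (\ref{r4}) bilinear in $y$ and $z'$ give
\[
3y(Mz)-(Mz)y=2M\pi_Y(zy)-\eps(zy)e\qquad(y,z\in Y).
\]
By the rule $(-1,-1)$, $\pi_Y(yz)$ is skew-symmetric. So if $Mz=\mu z$, then
\[
3\mu\,\eps(yz)=(\mu-1)\eps(zy),\qquad M\pi_Y(yz)=-2\mu\,\pi_Y(yz).
\]
The first relation shows that the form $\eps(yz)$ on $Y$ is symmetric and
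has $Y_+$ in its radical. The second shows that $\pi_Y(YY)\subset Y_+$. The
radical is therefore an ideal, and it vanishes. Thus $Y=Y_-$ and
$yz=\ip{y}{z}e$ with a nondegenerate symmetric form. For $U=ue+v$ the system
is
\begin{equation}
u_t=u_{xxx}-12uu_x+\ip{v}{v_x},\qquad v_t=-2v_{xxx}+12uv_x. \label{HS}
\end{equation}
This is the KdV equation if $Y=0$. Otherwise it becomes (II) when we put
$w=-4u$ and rescale $v$ and $t$.

\subsubsection{Systems with $p\neq0$}\label{pnonzero}

By (\ref{Gp}) we have $\nu\neq0$, and we rescale $t$ so that $\nu=1$. Then
(\ref{pa}) and (\ref{cub}) with $a=p$ give
\begin{equation}
p\bu p=-\tfrac92p,\qquad\rho(p)=\pm\tfrac92. \label{sign}
\end{equation}

Take $\tau=0$, $a=w\in W$ constant, and $b=y(t)\in Y$ up to terms quadratic
in $w$. To lowest order $f=-My'/12$ and, by (\ref{YW}),
$\pi_Yc=-\frac13\rho(w)y$; again $d$ has no linear terms. The terms bilinear
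in $w$ and $y'$ in the $Y$-component of (\ref{r4}) give
$\frac23\rho(w)My'=-\frac13\rho(w)My'$. As $\rho\neq0$, we conclude that
$Y=0$.

We have $W=\CC p\oplus W_0$, where $W_0=\ker\rho$ is $G$-invariant. For
$a,w\in W$, the rule $(-1,1)$ and the equality $ea-ae=\frac12P(2)a$ show
that $aw-wa\in\im P(2)$. Comparing this with (\ref{WW}), we see that
$\rho(a\bu w)$ is symmetric. Put $Z=G+2$ on $W_0$. For $v,\bar v\in W_0$ we
can now write
\[
p\bu v=-\tfrac32Zv,\qquad v\bu p=Cv,\qquad
v\bu\bar v=\ip{v}{\bar v}p+h(v,\bar v),
\]
where the form is symmetric and $C$, $h$ take values in $W_0$.

Substituting $(v,p)$ and $(p,v)$ for $(a,w)$ in (\ref{quad}) gives
\[
ZC=\tfrac32(Z-3)Z,\qquad ZC-CZ=\tfrac92GZ.
\]
By the first relation, $ZC$ commutes with $Z$. Multiplying the second by $Z$
on the left, we get $GZ^2=0$, so $Z^2=0$. The $W_0$-component of
(\ref{quad}) for $(v,\bar v)$ is
\[
6h(v,\bar v)=2h(v,Z\bar v)-h(Z\bar v,v)+Zh(v,\bar v)+Zh(\bar v,v).
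\]
Each application of this identity puts one factor $Z$ on an argument or on
the value of $h$. After four applications every term contains $Z^2$, so
$h=0$.

Suppose that $W_0\neq0$. The form is not zero, since otherwise $W_0$ would
be an ideal. The identity (\ref{cub}) with $a=v$ gives $\ip vvZv=0$, whence
$Z=0$. With $a=p+v$ it then gives
\[
C^2=\tfrac{81}4,\qquad\ip{Cv}{\bar v}+\ip{v}{C\bar v}=9\ip{v}{\bar v}.
\]
The radical of the form is thus $C$-invariant. It is therefore an ideal, and
it vanishes. The same relations show that the eigenspace $C=-\frac92$ lies
in the radical. Hence $C=\frac92$.

In an orthonormal basis of $W_0$, the matrix $M$ and all products are now
determined by (\ref{M}), (\ref{WW}) and the sign in (\ref{sign}). So for
each $N\geq2$ there are \emph{at most two} inequivalent systems with
$p\neq0$. They are identified in Section \ref{existence}. For $N=2$ and
$U=ue-vp$, the signs $-$ and $+$ give the systems (iv) and (v) of
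\cite{Sak}, up to a rescaling of $t$.

\subsection{Branches without the resonance $r=1$}\label{caseB}

\subsubsection{Preliminary relations}

The possible triples of roots are now $(0,1,2)$, $(-2,2,3)$ and $(-2,0,5)$.
Each omits exactly one of $-2,0,2$, and
$\bar P(-2)-2\bar P(0)+\bar P(2)=-24$. So $V/\CC e$ is the direct sum of
three subspaces, on which $(\bar L,\bar R)$ equals $(0,0)$, $(-6,-6)$ and
$(-12,0)$. By its dimension, $K_2=\ker(L-R)$ is the preimage of the sum of
the first two. Hence $K_2=\CC e\oplus O\oplus J$, with $L=R=0$ on $O$ and
$L=R=-6$ on $J$.

Lift the third subspace to $B\subset\ker R$. For $y\in B$ we have
$ey=-12y+\lambda(y)e$, and $h=y+\lambda(y)e/12$ lies in $K_{-2}$. By the
rules $(0,-2)$ and $(-2,-2)$, neither $yh$ nor $hh$ has a $B$-component. The
$B$-component of $hh-yh$ is $-\lambda(y)y$, so $\lambda=0$. Thus $L$ and $R$
are scalar on each summand of
\begin{equation}
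V=\CC e\oplus O\oplus J\oplus B. \label{dec}
\end{equation}
Let $\eps$ be the coefficient of $e$ in (\ref{dec}), and let $T=J\oplus B$
be the tangent space of $X$. Then $K_0=O\oplus B$, $K_1=O$, and
\[
\begin{array}{c|ccccccc}
s&-2&0&1&2&3&4&5\\ \hline
\im P(s)&\CC e\oplus O&\CC e\oplus J&\CC e\oplus T&B&\CC e\oplus K_0&
\ker\eps&K_2
\end{array}
\]

We claim that
\begin{equation}
K_0T\subset J. \label{fus}
\end{equation}
Let $y\in K_0$ and $h\in T$. The rule $(0,-2)$ gives $yh\in\CC e\oplus J$,
so we need only $\eps(yh)=0$. The rule $(0,2)$ gives $\eps(K_0K_2)=0$, which
settles the case $h\in J$. If $h\in B$ and $y\in O$, the rule $(2,-2)$ gives
$\eps(yh)=\eps(hy)=0$. If $h,y\in B$, extend $h$ to a local section of $B$
over $X$ and differentiate $eh=-12h$ in the direction $y$. This gives
$yh\in\im(L+12)\subset\ker\eps$.

By Lemma \ref{L1} and the table,
\[
Me=me+j\ \ (j\in J),\qquad MJ\subset\im P(1)\cap\im P(5)=\CC e\oplus J,
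\qquad\eps(MO)=0.
\]
The vector $k=me/12+j/6$ satisfies $ke=-Me$, so $k\in E_0$. Therefore
$Mk\in\im P(3)\cap(\CC e\oplus J)=\CC e$, that is,
$Mj\in-\frac12mj+\CC e$. If $j=0$, then $m$ is an eigenvalue of $M$. If
$j\neq0$, then $m/2$ is the trace of $M$ on the invariant plane spanned by
$e$ and $j$. So $m$ takes finitely many values, and it is constant on $X$.

\subsubsection{An invariant form}

The span of $X$ contains $\CC e\oplus T$, and hence $eV$, $Ve$ and $Me$, for
every $e\in X$. It is an ideal, so \emph{$X$ spans $V$}.

Let $\psi(y)$ be the trace of left multiplication by $y$. On $X$ it equals
the nonzero constant $-12-6\dim J-12\dim B$, so $\psi(T)=0$. Put
$(y,z)=\psi(yz)$. Then
\[
(e,y)=(y,e)=-12\psi(e)\eps(y),
\]
and the form is symmetric because $X$ spans $V$. By (\ref{fus}), the
decomposition (\ref{dec}) is orthogonal and $B$ lies in the radical $I$ of
the form. Hence
\[
(zy,\bar y)=(yz,\bar y)=(y,z\bar y)
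\]
for $z\in X$, and so for all $z\in V$. It follows that $IV+VI\subset I$.

Let $y\in I$ and $e\in X$. By orthogonality, $y=y_0+h$ with $y_0\in O$ and
$h\in T\cap I$. The function $(e,Me)=-12\psi(e)m$ is constant on $X$.
Differentiating it in the direction $h$ gives $(e,Mh)=0$. Also
$(e,My_0)=0$. So $My$ is orthogonal to all of $X$, and $MI\subset I$. Since
$e\notin I$, the ideal $I$ vanishes. In particular $B=0$. Then $L=R$ for
all $e\in X$, and the product is commutative.

Differentiating $ke=-Me$ in a direction $h\in J$ shows that $kh$, and hence
$jh$, lies in $\CC e\oplus J$. On this subspace $(z,e)=-12\psi(z)$, so
$(jh,e)=-12(j,h)$. But also $(jh,e)=(j,he)=-6(j,h)$. Hence $(j,J)=0$ and
$j=0$. Thus $Me=me$ on $X$, and after rescaling $t$ we have $M=1$.

\subsubsection{The Jordan identity}

The remaining step, from a continuous family of idempotents through
derivations to the Jordan identity, follows an idea used for axial algebras
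by Desmet \cite{Des}. We have $OJ\subset J$ by (\ref{fus}),
$JJ\subset\CC e\oplus O$ by the rule $(-2,-2)$, and $OO\subset O$ by the
rules $(0,1)$ and $(0,2)$. So the reflection
\[
\Gamma=\tfrac1{18}(L+6)^2-1,
\]
which is $-1$ on $J$ and $1$ on $\CC e\oplus O$, is an automorphism for
every $e\in X$.

Let $L_y$ denote multiplication by $y$. For $h\in J$ the operator
$\Gamma\,\partial_h\Gamma$ is a derivation. It equals
$\frac1{18}[L_e,L_h]$, because $\Gamma(L+6)=L+6$ and
$\Gamma L_h=-L_h\Gamma$. For $y\in\CC e\oplus O$ we have $[L_e,L_y]=0$. As
$X$ spans $V$, every $[L_z,L_y]$ is a derivation. Applying it to $z^2$ gives
\[
3L_zL_{z^2}=L_{z^3}+2L_z^3.
\]
All $L_y$ are self-adjoint, so taking adjoints yields $[L_z,L_{z^2}]=0$.
This is the Jordan identity. Since $M=1$, the algebra is simple, and the
system is (I) with $yz=3y\circ z$.

\subsection{Existence of the branches}\label{existence}

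An ideal $I$ of a system (\ref{jor}) is $A$-invariant. For $y\in I$ and any
$z$ it contains $2y\circ Az+z\circ Ay$ and $2z\circ Ay+y\circ Az$, hence
$y\circ Az$. So it is a Jordan ideal, and in our cases a sum of simple
summands. The algebra $\JJ_n$ is simple for $n\neq1$. The two summands of
$\JJ_1$ are spanned by $(1,\pm1)$, and in (II) neither is $A$-invariant. In
(III) and (IV), the image of the summand $\CC$ under $A$ has a nonzero
component in each summand of $\JJ_n$, and conversely. So (I)--(IV) are
non-triangular.

\subsubsection{The systems (I)}

Put $yz=3y\circ z$ and let $e$ be $-4$ times a primitive idempotent of
$\circ$. The Peirce decomposition \cite{Jac} is $V=\CC e\oplus O\oplus J$,
with $L=R=-12,0,-6$ on the summands, $OO\subset O$ and $OJ\subset J$. The
operators $[L_e,L_h]$ are derivations, and $[L_e,L_h]e=-36h$ for $h\in J$.
So the orbit $X$ of $e$ under the connected automorphism group has tangent
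space $J=K_{-2}$. The recursion gives
\[
a=0,\qquad b=\tfrac1{12}\tau e+y,\qquad c=\tfrac16e'+z,\qquad y,z\in O,
\]
with $d$ arbitrary. The remaining compatibility conditions are
$\pi_J(bc+\tau c-b')=0$ and $\eps(2bd+2\tau d+cc-c')=0$, that is,
\[
e'y=6\pi_Jy',\qquad\eps(e'e')=6\eps(e'')+36\eps(z').
\]
They follow by differentiating $ey=0$ and $ez=0$ once and $ee=-12e$ twice.

\subsubsection{The systems (II)}

We use the form (\ref{HS}), for which $K_{-1}=K_0=Y$, $K_2=\CC e$ and
$K_4=V$. Let $a,y\in Y$ and $\delta\in\CC$ be arbitrary functions of $t$,
and put $\lambda=\frac1{24}\ip aa+\frac16\tau$ and
$\gamma=\frac1{12}\ip ay$. The general solution of (\ref{r0})--(\ref{r3}) is
\begin{align*}
&b=(\lambda-\tfrac1{12}\tau)e+y,&&c=\gamma e+\lambda a,\\
&d=\delta e+d_Y,&&d_Y=\tfrac1{24}a'+\tfrac12\gamma a,\\
&f=(2\lambda\gamma-\tfrac1{12}\lambda')e+f_Y,&&
f_Y=\tfrac1{24}y'+\tfrac12(\delta-\lambda^2)a.
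\end{align*}
The two components of (\ref{r4}) are
\begin{align*}
&2\ip a{f_Y}+2\ip y{d_Y}+(\lambda^2-\delta)\ip aa-12\gamma^2=\gamma',\\
&(6\lambda\gamma-\tfrac12\lambda')a-12\lambda d_Y=-\tfrac12(\lambda a)',
\end{align*}
and both hold identically.

\subsubsection{The systems (III) and (IV)}

Take $u_{-2}=-4$, $w_{-2}=-\frac32$ and $v_{-2}=0$. In both systems
$\xi_{-2}=-1$ and $\eta_{-2}=0$. If $\tau$ is absorbed into $\xi_0$ and
$\eta_0$, the recursion for (\ref{jor}) becomes
\[
s(s-1)(s-2)H_s+\sum_{i+j=s-2}(i+2j)\,U_i\circ H_j=U_{s-3}',
\]
and it holds for $s=-2$. In both systems we may put
$\sigma=2w+\eta=\xi+\frac12u$.

The $u$-components for $s=-1,0,1$ are
\begin{equation}
2\xi_{-1}=-u_{-1},\qquad8\xi_0=3u_{-1}\xi_{-1}-4u_0,\qquad
3u_1=u_{-1}\xi_0+2u_0\xi_{-1}. \label{low}
\end{equation}
They give $u_1=-\frac12u_{-1}u_0-\frac1{16}u_{-1}^3$, and hence
$u_1'=\xi_0u_{-1}'+\xi_{-1}u_0'$. For $s=2,3,4$ we have
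\begin{align*}
&-8\xi_2+u_{-1}\xi_1-u_1\xi_{-1}+2u_2=u_{-1}',\\
&-10\xi_3+3u_{-1}\xi_2+2u_0\xi_1+u_1\xi_0+u_3=u_0',\\
&5u_{-1}\xi_3+4u_0\xi_2+3u_1\xi_1+2u_2\xi_0+u_3\xi_{-1}=u_1'.
\end{align*}
By (\ref{low}), the last equation is $\xi_0$ times the first plus $\xi_{-1}$
times the second.

Now let $a,b,c$ be the $\JJ_n$-components of $U_{-1},U_0,U_1$, and $h_s$
those of $H_s$. The $\JJ_n$-component of the recursion is trivial for
$s=-1$. For $s=0,1,2,3$ it reads
\begin{align*}
&h_0=a\circ h_{-1},&&a\circ h_0+2b\circ h_{-1}=0,\\
&-3h_2+a\circ h_1-c\circ h_{-1}=a',&&3a\circ h_2+2b\circ h_1+c\circ h_0=b'.
\end{align*}
By (\ref{low}) we have $\sigma_{-1}=0$. This means that
$\eta_{-1}=-2w_{-1}$, with $u_{-1}=-4w_{-1}$ in (III) and $u_{-1}=4w_{-1}$
in (IV). Then (\ref{low}) gives
$2w_0+\eta_0=-\frac3{16}u_{-1}^2=-3w_{-1}^2$. The equation for $s=0$ gives
$\eta_0=-2w_{-1}^2+\ip{v_{-1}}{v_{-1}}$ and $v_0=-w_{-1}v_{-1}$. Together
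these say that
\[
b=-\tfrac12a\circ a.
\]
The equation for $s=1$ now holds, because $h_{-1}-a$ is a multiple of the
unit. Adding $a$ times the equation for $s=2$ to that for $s=3$ leaves
\[
a\circ(a\circ h_1)-(a\circ a)\circ h_1
+c\circ(a\circ h_{-1})-a\circ(c\circ h_{-1})=0.
\]
The left-hand side does not change when multiples of the unit are added to
$h_{\pm1}$. So we may replace $h_1$ by $c$ and $h_{-1}$ by $a$, and then it
vanishes.

Finally, $\sigma=\alpha u+\beta w$ with $\alpha=\partial\eta/\partial u$ and
$\beta=\partial\xi/\partial w$. Modulo total $x$-derivatives,
$\sigma_t\equiv\alpha\beta(uw_x+wu_x)\equiv0$. Hence the $\sigma$-component
of the recursion for $s=2$ is $0=\sigma_{-1}'$, which is true.

We have found $N-1$ independent equations for each of $s=-1,1,3$, and one
for each of $s=2,4$, that do not contain $U_s$ and follow from the preceding
ones. Together with $s=-3$, they account for all $3N$ roots of $\det P$. So
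there are no other compatibility conditions, and the branch is generic. All
its triples of roots are $(-1,1,3)$, so $W\neq0$ and $p\neq0$.

The matrix $A$ is diagonalizable for (III) and has a Jordan block for (IV).
These systems are therefore inequivalent, and they are the two systems of
Section \ref{pnonzero}. The proof of Theorem \ref{T2} is complete.

\section{Integrability}\label{lax}

The systems (I) have infinitely many symmetries \cite{Svi} and are
reductions of generalized Drinfeld--Sokolov equations \cite{DKV}. For
(II)--(IV), put $D=\partial_x$ and
\begin{align*}
&\Theta_0=D^3+2wD+w_x,&&\Omega=\sum_{i=1}^nv_iD^{-1}v_i,&&
\Theta=\Theta_0+\Omega,\\
&S=D^2+\tfrac12u,&&B=\Theta_0+\eta D+2\eta_x,&&
Q=SD+\xi D+\tfrac32\xi_x.
\end{align*}
A star denotes the formal adjoint. Since $\Theta_0^*=-\Theta_0$ and
$(SD)^*=-DS$, only the first-order operators added to $\Theta_0$ and $SD$
contribute to the following expressions:
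\begin{align*}
&B\Theta_0+\Theta_0B^*=2\chi D+\chi_x,\qquad
\chi=\eta_{xxx}+2w\eta_x+w_x\eta,\\
&QS+SQ^*=\tfrac12(\xi_{xxx}+2u\xi_x+u_x\xi).
\end{align*}
The differential part of $B\Omega$ is $\ip vvD^2+5\ip v{v_x}D$ plus a
function, and $\Omega B^*=-(B\Omega)^*$. Therefore
\[
B\Omega+\Omega B^*=6\ip v{v_x}D+3\ip v{v_x}_x
+\sum_i\bigl(B(v_i)D^{-1}v_i+v_iD^{-1}B(v_i)\bigr).
\]
Equation (\ref{v}) is $v_t=B(v)$. Given this, (\ref{w}) and (\ref{u}) are
equivalent to
\[
\Theta_t=B\Theta+\Theta B^*,\qquad S_t=QS+SQ^*.
\]
Substituting $\xi$ and $\eta$, we find that $B^*D=-DB$ for (II), $Q=-B^*$
for (III), and $Q=B$ for (IV). Hence $\LL_t=[B,\LL]$, where
\begin{equation}
\LL_{\rm(II)}=\Theta D,\qquad\LL_{\rm(III)}=\Theta S,\qquad
\LL_{\rm(IV)}=\Theta S^{-1}. \label{Lax}
\end{equation}

These operators have orders $l=4,5,1$. The residue of a commutator of
pseudodifferential operators is a total derivative, so
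$\operatorname{res}\LL^{k/l}$ are local conserved densities. For $u=0$,
$v=0$, constant $w$ and odd $k$, this density equals
\[
\binom{k/l}{(k+1)/2}(2w)^{(k+1)/2}.
\]
If $k$ is not divisible by $5$, this is not zero, whereas a total derivative
vanishes on constants. The densities have different weights. So each of
(II)--(IV) has infinitely many linearly independent conservation laws.

\section{Conclusion}\label{conclusion}

Our results are related to earlier work as follows.
\begin{itemize}
\item For $N=2$, the systems (II), (III) and (IV) are equivalent to the
systems (i) with $k\neq0$, (v) and (iv) of \cite{Sak}. Theorem \ref{T2}(a)
says that there are exactly three such systems for every $N\geq2$.

\item The systems (I) are due to Svinolupov \cite{Svi}, who assumed $M=1$
and used symmetries. In Theorem \ref{T2}(b), the scalar dispersion,
commutativity and the Jordan identity all follow from one branch.

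\item The series (II) is known. It appears in the lists of systems with one
scalar and one vector unknown \cite{SW,TW}. In Theorem \ref{T2}(a) the
orthogonal invariance is a conclusion.

\item The Lax operators of (III) with $n=0,1$ belong to the classes of
Drinfeld and Sokolov \cite{DS}; see also \cite{Add}. Terms like $\Omega$
are familiar from the constrained CKP hierarchy \cite{Lor}, and quotients of
operators from rational reductions of the KP hierarchy \cite{Kri}. To our
knowledge, (III) with $n\geq2$ and (IV) with $n\geq1$ are new.

\item Unlike \cite{Sak}, we have not examined non-generic branches. In the
cases of Theorem \ref{T2}, a single generic branch already implies
integrability.
\end{itemize}

The following questions are not settled here.
\begin{itemize}
\item Can a non-triangular system have a generic branch with both resonances
$r=0$ and $r=1$? If not, (I)--(IV) are all the non-triangular systems with a
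generic branch (\ref{exp}).

\item Does the triple $(0,1,8)$ occur for some $N$? The other five triples
of Theorem \ref{T1} occur for $N=2$.

\item For $N\geq3$, can a non-triangular system have an expansion with $3N$
arbitrary functions and a pole of order higher than two?
\end{itemize}

\begin{thebibliography}{99}
\small
\bibitem{Kar} A. Karasu, Painlev\'e classification of coupled
Korteweg--de Vries systems, \emph{J. Math. Phys.} 38 (1997), 3616--3622.

\bibitem{Sak} S.Yu. Sakovich, Coupled KdV equations of Hirota--Satsuma type,
\emph{J. Nonlin. Math. Phys.} 6 (1999), 255--262.

\bibitem{Add} S.Yu. Sakovich, Addendum to ``Coupled KdV equations of
Hirota--Satsuma type'', \emph{J. Nonlin. Math. Phys.} 8 (2001), 311--312.

\bibitem{MNW} A.V. Mikhailov, V. Novikov and J.P. Wang, Global results on
the classification of two-component integrable evolutionary systems,
arXiv:2606.25802.

\bibitem{Svi} S.I. Svinolupov, Jordan algebras and generalized
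Korteweg--de Vries equations, \emph{Theor. Math. Phys.} 87 (1991), 611--620.

\bibitem{GK} M. G\"urses and A. Karasu, Integrable coupled KdV systems,
arXiv:solv-int/9711015.

\bibitem{SW} V.V. Sokolov and T. Wolf, Classification of integrable
polynomial vector evolution equations, arXiv:nlin/0611038.

\bibitem{TW} T. Tsuchida and T. Wolf, Classification of polynomial
integrable systems of mixed scalar and vector evolution equations. I,
arXiv:nlin/0412003.

\bibitem{WTC} J. Weiss, M. Tabor and G. Carnevale, The Painlev\'e property
for partial differential equations, \emph{J. Math. Phys.} 24 (1983),
522--526.

\bibitem{Des} J. Desmet, Solid lines in axial algebras of Jordan type
$\frac12$ and Jordan algebras, arXiv:2403.18808.

\bibitem{Jac} N. Jacobson, \emph{Structure and Representations of Jordan
Algebras}, Amer. Math. Soc., Providence, 1968.

\bibitem{DKV} A. De Sole, V.G. Kac and D. Valeri, Classical $W$-algebras and
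generalized Drinfeld--Sokolov hierarchies for minimal and short nilpotents,
arXiv:1306.1684.

\bibitem{DS} V.G. Drinfeld and V.V. Sokolov, Lie algebras and equations of
Korteweg--de Vries type, \emph{J. Soviet Math.} 30 (1985), 1975--2036.

\bibitem{Lor} I. Loris, On reduced CKP equations, \emph{Inverse Problems} 15
(1999), 1099--1109.

\bibitem{Kri} I.M. Krichever, General rational reductions of the KP
hierarchy and their symmetries, \emph{Funct. Anal. Appl.} 29 (1995), 75--80.
\end{thebibliography}

\end{document}
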